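\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}

\title[Directional averages on varieties by linear algebra]
{Maximal directional averages along\\ algebraic varieties, by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Plinio and Parissis proved that the single scale maximal average along $N^m$
directions on an $m$-dimensional real algebraic variety has $L^2$-norm
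$O(N^{\frac{m-1}{2}+\eta})$ for every $\eta>0$. We give a short proof of this
theorem, uniformly over varieties of bounded degree, with no polynomial
partitioning, frequency decomposition or induction on dimension. Its main step
compares the trace and the rank of one explicit matrix. A second argument from
linear algebra removes the factor $N^\eta$ whenever $m\geq 2$.
\end{abstract}

\maketitle

\section{Results, motivation, background and techniques}

The subject of this note is the growth of the $L^2$-norm of a directional maximal
operator with the number of directions, when these are chosen arbitrarily on a real
algebraic variety.

\subsection{Main results}
Given $n\geq2$ and a finite nonempty set $V\subset\R^n$, put
\[
\M_Vf(x)\coloneqq\max_{v\in V}\frac12\int_{-1}^1|f(x-tv)|\dd t,\qquad x\in\R^n.
\]
For integers $1\leq m\leq n-1$ and $D\geq1$, let $\mathcal Z_{m,n}(D)$ be the class
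of real algebraic varieties $Z\subset\R^n$ of dimension at most $m$ which are cut
out by any number of polynomials of degree at most $D$. Dimension means real
dimension, as in \cite[\S2.8]{BCR}, and $Z$ may be singular or reducible. This class
contains the class $\mathcal Z^\times_{m,n}(D)$ of \emph{transverse complete
intersections}: the sets $Z=\{P_1=\dots=P_{n-m}=0\}$ with $\deg P_j\leq D$ and with
$\nabla P_1,\dots,\nabla P_{n-m}$ linearly independent at each point of $Z$.

Our first purpose is a new proof of the main theorem of \cite{DPP}.

\begin{theorem}[Di Plinio and Parissis]\label{t:A}
Let $1\leq m\leq n-1$, $D\geq1$ and $\eta>0$. There is a constant
$\Theta_{n,D,\eta}$ such that, for every $N\geq1$,
\[
\sup_{Z\in\mathcal Z_{m,n}(D)}\ \sup_{\substack{V\subset Z\\ \#V\leq N^m}}
\|\M_V\|_{L^2(\R^n)}\leq\Theta_{n,D,\eta}\,N^{\frac{m-1}2+\eta}.
\]
\end{theorem}

Every variety of dimension $m$ lies in some $\mathcal Z_{m,n}(D)$. Hence this
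statement contains both parts of \cite[Theorem A]{DPP}, namely the bound for an
arbitrary variety and the uniform bound over $\mathcal Z^\times_{m,n}(D)$. The
normalization $1\leq|v|<2$ imposed there is not needed.

For $m\geq2$ our proof loses only $\sqrt{\log 2N}$ in place of $N^\eta$, so it also
gives the refined estimate for $\mathbb S^2$ in \cite[Theorem B]{DPP}. Changing one
step of the proof removes this loss as well.

\begin{theorem}\label{t:B}
Let $1\leq m\leq n-1$, $Z\in\mathcal Z_{m,n}(D)$, $N\geq1$, and let $V\subset Z$
have at most $N^m$ points. Then
\[
\|\M_V\|_{L^2(\R^n)}\leq\Theta_{n,D}
\begin{cases}N^{\frac{m-1}2},& m\geq2,\\ \log 2N,& m=1.\end{cases}
\]
If $Z\in\mathcal Z^\times_{m,n}(D)$, the constant may be taken to be
$\Theta_nD^{\frac{n-m}2}$.
\end{theorem}

For $m\geq2$ this order of growth is attained by nets on the sphere
$\mathbb S^m\times\{0\}$; see \cite[\S1.1]{DPP}. We have not found the case
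$m\geq2$ of Theorem~\ref{t:B} in the literature, even for $Z=\mathbb S^2$.

\subsection{Motivation}
Directions on a curve come with an ordering, and one can estimate the maximal
operator by comparing each direction with a neighbor. On a variety of higher
dimension there is no such ordering, and \cite{DPP} substitutes a polynomial
partition for it. One must then deal with the directions on the walls of the
partition and with the cells that stay close to a hyperplane. This calls for
approximation by transverse complete intersections, projections computed through
Gr\"obner bases, the Chang--Wilson--Wolff inequality, and an induction on $m$, $n$
and $N$.

These difficulties disappear if the neighbors are chosen \emph{after} the function
$f$. We regard two directions as close when the corresponding averages of $f$ are
close in $L^2$. It then suffices to show that not too many directions can be
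pairwise far apart.

\subsection{Background}
In the plane, the sharp bound $\sqrt{\log\#V}$ is due to C\'ordoba \cite{Cor77} for
equally spaced directions and to Katz \cite{Katz} for arbitrary ones. Curves
crossing each hyperplane a bounded number of times were treated by C\'ordoba
\cite{Cor82} and by Christ, Duoandikoetxea and Rubio de Francia \cite{CDR}; the case
$m=1$ of the theorems above goes back to these papers. Demeter \cite{Dem} found the
correct power for arbitrary directions on $\mathbb S^2$, and \cite{DPP} found it for
all $m$ and $n$.

Later work reduced the loss in special cases. For arbitrary subsets of
$\mathbb S^{n-1}$, Di Plinio and Parissis \cite[Theorems A and F]{DPPsub} obtained a
power of a logarithm, and an iterated logarithm when $n=3$. Kim \cite{Kim} proved
bounds without loss for equidistributed directions. Kim and Pramanik \cite{KP}
proved an analogue of Theorem~\ref{t:A} for directional Hilbert transforms. Their
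argument avoids several technical steps of \cite{DPP}, but it relies on the
partitioning theorem of Matou\v sek and Pat\'akov\'a \cite{MP} and on induction on
the dimension. See \cite{DPPsurvey} for a recent survey, and \cite{DPPcurves} for
averages of arbitrary length, which we do not consider.

\subsection{Techniques}
We dominate $\M_V$ by averages whose multipliers $(1+i\xi\cdot v)^{-1}$ are
\emph{rational} in $v$. From $k$ random frequencies, drawn with density
$|\widehat f|^2$, we then build a matrix indexed by a set of directions. If these
directions are pairwise far apart, the matrix is nearly diagonal and so has large
rank. On the other hand its columns are polynomials of degree at most $k$ over a
common denominator, so its rank is $O(k^m)$. The resulting packing estimate gives
Theorem~\ref{t:A} by chaining.

The ingredients have classical sources. Chaining is the method of Rademacher,
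Menshov and Kolmogorov; see Pisier \cite{Pis} for its metric form, and
\cite{Cor82,CDR} for its use along ordered curves of directions. Bounding packing
numbers by random sampling is an idea of Dudley \cite{Dud}. Our
Propositions~\ref{p:pack} and~\ref{p:sharp} are modeled on his packing bound for
Vapnik--Chervonenkis classes and on its sharp form, due to Haussler \cite{Hau}; see
also Chazelle and Welzl \cite{CW}. The trace inequality for the rank, applied to
entrywise powers of a Gram matrix, appears in Welch \cite{Wel} and Alon
\cite{Alon}. Counting polynomials by leading monomials goes back to Macaulay
\cite{Mac}; see \cite[Chapter 9]{CLO}. The proof of Proposition~\ref{p:sharp} adapts
the standard variance formula for orthogonal polynomial ensembles, for which see
\cite{BD}.

None of these works is needed to read the proofs. Besides Plancherel's theorem and
linear algebra, we use only two textbook facts about semialgebraic sets, which are
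stated in Section~\ref{s:alg}.

\subsection{Structure}
Section~\ref{s:prelim} reduces maximal estimates to packing estimates, and
Section~\ref{s:alg} counts polynomials on a variety. Theorem~\ref{t:A} is proved in
Section~\ref{s:A}. Section~\ref{s:B} is needed only for Theorem~\ref{t:B}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
The letter $\Theta$ stands for a constant, at least $1$, which depends only on its
subscripts and may change from line to line. We write $\|T\|_{L^2(\R^n)}$ for the
norm of an operator and $\|f\|_2$ for that of a function. The Fourier transform has
kernel $(2\pi)^{-n/2}\e^{-ix\cdot\xi}$.

Let $\mathcal P_k$ be the space of real polynomials on $\R^n$ of degree at most $k$.
The \emph{Hilbert function} of a set $X\subset\R^n$ is
\[
h_X(k)\coloneqq\dim\{p|_X:\,p\in\mathcal P_k\}.
\]
Clearly $h_W\leq h_X$ if $W\subset X$.

\subsection{Exponential averages}
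For $v\in\R^n$ and finite $V\subset\R^n$ define
\[
R_vf(x)\coloneqq\int_0^\infty f(x-tv)\,\e^{-t}\dd t,\qquad
\RR_Vf\coloneqq\max_{v\in V}|R_vf|.
\]
The operator $R_v$ has Fourier multiplier $(1+i\xi\cdot v)^{-1}$, so it is a
contraction on $L^2(\R^n)$. We have $\M_Vf\leq\frac\e2(\RR_V|f|+\RR_{-V}|f|)$, and
the reflection $x\mapsto-x$ shows that $\RR_V$ and $\RR_{-V}$ have the same norm.
Therefore
\begin{equation}\label{e:dom}
\|\M_V\|_{L^2(\R^n)}\leq\e\,\|\RR_V\|_{L^2(\R^n)}.
\end{equation}

\emph{For the rest of the paper we fix $f$ with $\|f\|_2=1$.} No constant will
depend on $f$. Let $\mu$ be the probability measure $|\widehat f(\xi)|^2\dd\xi$, and
set $\rho(v,w)\coloneqq\|R_vf-R_wf\|_2$. By Plancherel's theorem,
\begin{equation}\label{e:rho}
\begin{split}
\rho(v,w)^2&=\int\Big|\frac1{1+i\xi\cdot v}-\frac1{1+i\xi\cdot w}\Big|^2\dd\mu(\xi)\\
&=\int\frac{(\xi\cdot v-\xi\cdot w)^2}{(1+(\xi\cdot v)^2)(1+(\xi\cdot w)^2)}
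\dd\mu(\xi).
\end{split}
\end{equation}
A set $W\subset\R^n$ is called \emph{$\varepsilon$-separated} if
$\rho(v,w)>\varepsilon$ for all distinct $v,w\in W$.

\subsection{Chaining}
The maximal function is controlled by the sizes of separated sets.

\begin{lemma}\label{l:chain}
Let $1\leq\#V\leq N^m$ and $B,L\geq1$. Suppose that, for each integer $k\geq1$,
every $\sqrt{L/k}$-separated subset of $V$ has at most $Bk^m$ points. Then
\[
\|\RR_Vf\|_2\leq\Theta_m\sqrt{BL}
\begin{cases}N^{\frac{m-1}2},& m\geq2,\\ \log 2N,& m=1.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $J\coloneqq\lceil\log_2N\rceil$ and $V_J\coloneqq V$. For $0\leq j<J$ let $V_j$
be a maximal $\sqrt{L2^{-j}}$-separated subset of $V$. Then $\#V_j\leq B2^{jm}$ for
all $0\leq j\leq J$. If $1\leq j\leq J$, the maximality of $V_{j-1}$ provides for
each $v\in V_j$ some $v'\in V_{j-1}$ with $\rho(v,v')^2\leq 2L2^{-j}$. Pointwise,
\[
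\RR_{V_j}f\leq\RR_{V_{j-1}}f+\Big(\sum_{v\in V_j}|R_vf-R_{v'}f|^2\Big)^{\frac12},
\]
and the last term has $L^2$-norm at most $(B2^{jm}\cdot2L2^{-j})^{1/2}$. Since also
$\|\RR_{V_0}f\|_2^2\leq\#V_0\leq B$, we conclude that
\[
\|\RR_Vf\|_2\leq\sqrt{2BL}\,\sum_{j=0}^J2^{\frac{j(m-1)}2}.\qedhere
\]
\end{proof}

\section{Counting polynomials on a variety}\label{s:alg}

A subset of a Euclidean space is \emph{semialgebraic} if membership in it is
determined by the signs, in $\{-1,0,1\}$, of finitely many polynomials. We use the
following two facts.
\begin{itemize}
\item[(i)] A coordinate projection of a semialgebraic set is semialgebraic. This is
the Tarski--Seidenberg theorem \cite[Theorem 2.2.1]{BCR}.
\item[(ii)] A coordinate projection to $\R^{m+1}$ of a real algebraic variety of
dimension at most $m$ has empty interior, because projections do not increase
dimension \cite[\S2.8]{BCR}.
\end{itemize}
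We order the monomials $x^\alpha$ by degree, and lexicographically within each
degree. Multiplication by a monomial preserves this order. The next lemma is the
familiar growth bound for Hilbert functions, which we prove in order to have a
uniform constant.

\begin{lemma}\label{l:hilb}
If $Z\in\mathcal Z_{m,n}(D)$, then $h_Z(k)\leq\Theta_{n,D}\,k^m$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Let $S\subset\{1,\dots,n\}$ have $m+1$ elements and write $x_S=(x_i)_{i\in S}$. We
first find a nonzero polynomial $F_S(x_S)$ which vanishes on $Z$ and has degree at
most some integer $E=E(n,D)\geq1$.

Taking a sum of squares, we have $Z=\{Q_{a_0}=0\}$ for some $a_0$, where $Q_a$
denotes the element of $\mathcal P_{2D}$ with coefficient vector $a$. By (i),
membership in the set $\{(a,x_S):\,Q_a(x)=0\}$ is determined by the signs of
finitely many polynomials $g_l(a,x_S)$, which depend only on $n$, $D$ and $S$. Let
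$F_S$ be the product of those $g_l(a_0,\cdot)$ which are not the zero polynomial.
If $F_S(x_S)\neq0$ for some $x\in Z$, then every $g_l(a_0,\cdot)$ has constant sign
near $x_S$. The projection of $Z$ then contains a neighborhood of $x_S$, contrary to
(ii). So $F_S$ has the required properties.

If $\alpha_i\geq E$ for all $i\in S$, then $x^\alpha$ is divisible by the leading
monomial $x^\beta$ of $F_S$, and the relation $x^{\alpha-\beta}F_S=0$ expresses
$x^\alpha$ on $Z$ as a combination of earlier monomials. Hence $\mathcal P_k$ is
spanned, on $Z$, by the monomials of degree at most $k$ in which at most $m$
exponents are $\geq E$. There are at most $\binom nm(k+1)^mE^{n-m}$ of these.
\end{proof}

\section{Proof of Theorem \ref{t:A}}\label{s:A}

\subsection{Main line of proof}
The theorem follows from a packing estimate which is valid for arbitrary finite
sets of vectors.

\begin{proposition}\label{p:pack}
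Let $k\geq1$ be an integer. If a finite nonempty set $W\subset\R^n$ is
$\sqrt{(\log\#W)/k}$-separated, then $\#W\leq2h_W(k)$.
\end{proposition}

Indeed, let $V\subset Z\in\mathcal Z_{m,n}(D)$ with $\#V\leq N^m$, and put
$L\coloneqq1+m\log N$. By Proposition~\ref{p:pack} and Lemma~\ref{l:hilb}, every
$\sqrt{L/k}$-separated subset of $V$ has at most $2h_Z(k)\leq\Theta_{n,D}k^m$
points. As $f$ was an arbitrary unit vector, Lemma~\ref{l:chain} and \eqref{e:dom}
give
\[
\|\M_V\|_{L^2(\R^n)}\leq\Theta_{n,D}
\begin{cases}N^{\frac{m-1}2}\sqrt{\log 2N},& m\geq2,\\
(\log 2N)^{\frac32},& m=1,\end{cases}
\]
which implies Theorem~\ref{t:A}.

\subsection{Proof of Proposition \ref{p:pack}}
For $\xi\in\R^n$ and $v,w\in W$ let
\[
G_\xi(v,w)\coloneqq
\frac{1+(\xi\cdot v)(\xi\cdot w)}{\sqrt{1+(\xi\cdot v)^2}\sqrt{1+(\xi\cdot w)^2}}.
\]
The identity $(1+a^2)(1+b^2)=(1+ab)^2+(a-b)^2$ and \eqref{e:rho} show that
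\begin{equation}\label{e:cos}
\int G_\xi(v,w)^2\dd\mu(\xi)=1-\rho(v,w)^2.
\end{equation}
Choose $\xi_1,\dots,\xi_k$ independently with law $\mu$, and form the $W\times W$
matrix
\[
G(v,w)\coloneqq\prod_{j=1}^kG_{\xi_j}(v,w).
\]
It is real and symmetric, with ones on the diagonal. Each column has the form
$v\mapsto p(v)/q(v)$, where $p\in\mathcal P_k$ and where
$q(v)=\prod_j\sqrt{1+(\xi_j\cdot v)^2}$ is the same for all columns. Thus $G$ has at
most $h_W(k)$ nonzero eigenvalues, and the Cauchy--Schwarz inequality yields
\[
(\#W)^2=(\tr G)^2\leq h_W(k)\tr(G^2)=h_W(k)\sum_{v,w\in W}G(v,w)^2.
\]
By independence and \eqref{e:cos}, for $v\neq w$ we have
\[
\mathbb E\,G(v,w)^2=\big(1-\rho(v,w)^2\big)^k\leq\e^{-k\rho(v,w)^2}\leq\frac1{\#W}.
\]
Taking expectations in the preceding inequality, we obtain
$(\#W)^2\leq h_W(k)\cdot2\,\#W$. This proves the proposition, and with it
Theorem~\ref{t:A}.\qed

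\section{Proof of Theorem \ref{t:B}}\label{s:B}

\subsection{Main line of proof}
The logarithm in Proposition~\ref{p:pack} can be dropped at the price of doubling
the degree.

\begin{proposition}\label{p:sharp}
Let $k\geq1$ be an integer. If a finite set $W\subset\R^n$ is
$\sqrt{n/k}$-separated, then $\#W\leq h_W(2k)$.
\end{proposition}

Together with Lemma~\ref{l:hilb}, this allows us to apply Lemma~\ref{l:chain} with
$L=n$ and $B=\Theta_{n,D}$. The estimate of Theorem~\ref{t:B} then follows from
\eqref{e:dom}. If $Z\in\mathcal Z^\times_{m,n}(D)$, Lemma~\ref{l:tci} below permits
$B=\Theta_nD^{n-m}$, which gives the last assertion of the theorem.

\subsection{Proof of Proposition \ref{p:sharp}}
We need to know that Hilbert functions grow slowly.

\begin{lemma}\label{l:slow}
For every $X\subset\R^n$ and $k\geq1$ we have
$h_X(k)-h_X(k-1)\leq\frac nk\,h_X(k)$.
\end{lemma}

\begin{proof}
Call $\alpha$ \emph{standard} if $x^\alpha$ does not agree on $X$ with a combination
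of earlier monomials. Then $h_X(j)$ is the number of standard $\alpha$ with
$|\alpha|\leq j$. Multiplying a relation by a monomial shows that divisors of
standard monomials are standard. Each standard $\alpha$ with $|\alpha|=k$ therefore
produces $k$ pairs
\[
(i,\beta)=(i,\alpha-te_i),\qquad 1\leq i\leq n,\quad 1\leq t\leq\alpha_i,
\]
with $\beta$ standard and $|\beta|<k$. There are at most $nh_X(k)$ such pairs, and
each of them determines $\alpha=\beta+(k-|\beta|)e_i$.
\end{proof}

Suppose now that $\#W>h_W(2k)$. We will find distinct $v,w\in W$ with
$\rho(v,w)^2\leq n/k$. There is a nonzero function $c:W\to\R$ such that
\begin{equation}\label{e:annih}
\sum_{v\in W}c(v)p(v)=0\qquad\text{for all }p\in\mathcal P_{2k},
\end{equation}
and the same then holds for complex polynomials of degree at most $2k$. Let
$U\coloneqq\{v\in W:\,c(v)\neq0\}$. Let $\mathcal E_j\subset\mathbb C^U$ consist of
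the functions $|c|^{1/2}p$, where $p$ is a complex polynomial of degree at most $j$,
so that $\dim_{\mathbb C}\mathcal E_j=h_U(j)$. Denote by $\Pi$ the matrix of the
orthogonal projection onto $\mathcal E_k$, and by $r=h_U(k)\geq1$ its rank.

Identify a function $u:U\to\mathbb C$ with the corresponding diagonal matrix. If
$|u|=1$, expanding the square gives
\begin{equation}\label{e:var}
\frac12\sum_{v,w\in U}|\Pi(v,w)|^2\,|u(v)-u(w)|^2
=r-\tr(\Pi u\Pi\bar u)=r-\|\Pi u\Pi\|_{\mathrm{HS}}^2,
\end{equation}
where $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm. We apply this identity
twice.

First take $u=c/|c|$. By \eqref{e:annih}, the space $u\mathcal E_k$ is orthogonal to
$\mathcal E_k$, so $\Pi u\Pi=0$. As $|u(v)-u(w)|\leq2$, it follows that
\begin{equation}\label{e:low}
2\sum_{v\neq w}|\Pi(v,w)|^2\geq r.
\end{equation}

Next, for $\xi\in\R^n$, take
\[
u(v)=\frac{1-i\xi\cdot v}{1+i\xi\cdot v}=\frac2{1+i\xi\cdot v}-1.
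\]
The subspace $(1+i\xi\cdot v)\mathcal E_{k-1}$ of $\mathcal E_k$ has dimension
$h_U(k-1)$, and $u$ maps it isometrically into $\mathcal E_k$. Hence
$\|\Pi u\Pi\|_{\mathrm{HS}}^2\geq h_U(k-1)$, and by Lemma~\ref{l:slow} the right
side of \eqref{e:var} is at most $nr/k$. Integrating in $\xi$ against $\mu$ and
using \eqref{e:rho}, we get
\begin{equation}\label{e:up}
2\sum_{v\neq w}|\Pi(v,w)|^2\rho(v,w)^2\leq\frac nk\,r.
\end{equation}
Comparison of \eqref{e:low} and \eqref{e:up} shows that $\rho(v,w)^2\leq n/k$ for
some $v\neq w$.\qed

\subsection{Dependence on the degree}
For transverse complete intersections, Lemma~\ref{l:hilb} has an explicit version
whose proof uses neither (i) nor (ii).

\begin{lemma}\label{l:tci}
If $Z\in\mathcal Z^\times_{m,n}(D)$, then $h_Z(k)\leq\Theta_nD^{n-m}k^m$ for all
$k\geq1$.
\end{lemma}

\begin{proof}
Let $d\coloneqq n-m$ and let $P=(P_1,\dots,P_d)$ define $Z$, so that the derivative
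$P'(x):\R^n\to\R^d$ is onto for each $x\in Z$. Choose a subspace
$H\subset\mathcal P_k$ of dimension $h_Z(k)$ on which restriction to $Z$ is
injective. With $t\coloneqq\lfloor k/D\rfloor$, consider the linear map
\[
(q_\gamma)_{|\gamma|\leq t}\longmapsto
\sum_{|\gamma|\leq t}q_\gamma P_1^{\gamma_1}\cdots P_d^{\gamma_d}\in\mathcal P_{2k},
\qquad q_\gamma\in H.
\]
We claim that it is injective. Otherwise take a nonzero element of its kernel, and
let $s$ be the least $|\gamma|$ with $q_\gamma\neq0$. Evaluate the sum at
$x+\tau y$, where $x\in Z$ and $y\in\R^n$, divide by $\tau^s$ and let $\tau\to0$.
This gives $\sum_{|\gamma|=s}q_\gamma(x)(P'(x)y)^\gamma=0$. Since $P'(x)$ is onto,
every $q_\gamma$ with $|\gamma|=s$ vanishes on $Z$ and hence is zero, a
contradiction. Comparing dimensions, we conclude that
\[
h_Z(k)\,\frac{(k/D)^d}{d!}\leq h_Z(k)\binom{t+d}d\leq\dim\mathcal P_{2k}\leq(3k)^n.
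\qedhere
\]
\end{proof}

\end{document}
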